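\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Zq}{\mathbb{Z}_q}

\title{The Exponent of Ordered Ramsey Numbers\\ of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for fixed $\Delta\geq1$ and $\chi\geq2$ and large $n$, the largest two-color ordered Ramsey number of an $n$-vertex ordered graph with maximum degree at most $\Delta$ and interval chromatic number at most $\chi$ is $n^{\Theta(\Delta+\log\chi)}$, with absolute implied constants.
The lower bound for $\chi=2$ solves a problem of Balko, Cibulka, Kr\'al, and Kyn\v{c}l.
The upper bound improves the estimate $n^{O(\Delta\log\chi)}$ of Conlon, Fox, Lee, and Sudakov.
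Our lower bounds extend to any number $q$ of colors. They show that in the recent bound $n^{O(q^2d\lceil\log\chi\rceil^{q-1})}$ of Balko and Grinerov\'a for triangle-free $d$-degenerate ordered graphs, neither the power of $d$ nor the power of $\log\chi$ can be lowered.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(G;q)$ of a graph $G$ is the least $N$ for which the edges of $K_N$ cannot be colored with $q$ colors without creating a monochromatic copy of $G$.
For graphs of bounded degree, these numbers are now well understood.
Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{crst} proved that they are linear in the number $n$ of vertices.
Very recently, Dragani\'c and Sudakov~\cite{ds} obtained the bound $2^{O_q(\Delta)}n$ for graphs of maximum degree $\Delta$.
The degree thus affects only the multiplicative constant.

Much less is known about \emph{ordered Ramsey numbers}, where the monochromatic copy has to respect a given order of the vertices.
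Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and Conlon, Fox, Lee, and Sudakov~\cite{cfls} showed that these numbers can be superpolynomial even for matchings.
They also showed that the growth is polynomial if both the maximum degree and the interval chromatic number are bounded.
The exponent of this polynomial has remained unknown.
The upper bounds on it grow with both parameters, but, as far as we know, it was open whether the exponent has to grow with either of them.

In this paper, we determine the exponent for two colors up to an absolute constant factor.
It grows with both parameters, and their contributions add rather than multiply.
We also prove lower bounds for more colors, where the behavior turns out to be different.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ stands for the binary logarithm.
An \emph{ordered graph} $H^<$ is a graph $H$ whose vertices are linearly ordered, and a \emph{copy} of $H^<$ must preserve this order.
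The \emph{ordered Ramsey number} $r_<(H^<;q)$ is the least $N$ such that every $q$-coloring of the edges of the ordered complete graph on $N$ vertices has a monochromatic copy of $H^<$.
The \emph{interval chromatic number} of $H^<$ is the least number of independent intervals that partition its vertex set.
A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ neighbors earlier in the list.
For vertex sets, $X<Y$ means that all of $X$ precedes all of $Y$.
The \emph{density} of a graph between disjoint sets $X$ and $Y$ is the fraction of pairs in $X\times Y$ that are edges.

Our complete graphs have sets of strings $[B]^t$ as vertex sets, ordered lexicographically.
We write $x_{\leq i}$ for the prefix of $x$ of length $i$.
A \emph{node of level $i$} is a string of length $i$, which we identify with the interval of all vertices that have this prefix.

We use two standard tools. The first is the Lov\'asz local lemma.

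\begin{lemma}[see~\cite{as}]\label{lem-lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

The second is the basic form of dependent random choice.

\begin{lemma}[see~\cite{fs}]\label{lem-drc}
Let a bipartite graph with parts $U$ and $V$ have density at least $\gamma$, and let $h,t$ be positive integers. Then there is $U'\subseteq U$ with $|U'|\geq\gamma^t|U|-1$ in which any $h$ vertices, not necessarily distinct, have at least $|U|^{-h/t}|V|$ common neighbors.
\end{lemma}

\begin{proof}
The common neighborhood of $t$ independent random vertices of $V$ has expected size at least $\gamma^t|U|$. The expected number of $h$-tuples in it with too few common neighbors is at most $1$. We delete one vertex from each such tuple.
\end{proof}

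\section{Related Work}

Improving a polynomial bound from~\cite{bckk}, Conlon, Fox, Lee, and Sudakov~\cite{cfls} proved
\begin{equation}\label{eq-cfls}
r_<(H^<;2)\leq n^{32d\log\chi}
\end{equation}
for all $d$-degenerate ordered graphs $H^<$ with $n$ vertices and interval chromatic number $\chi\geq2$.
From below, Balko, Jel\'inek, and Valtr~\cite{bjv} found ordered matchings with $\chi=2$ and ordered Ramsey number $\Omega((n/\log n)^2)$, which sharpens a construction from~\cite{cfls}.

Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite[Problem~1]{bckk} asked whether there is an absolute constant $c>0$ such that, for every fixed $\Delta$, there are arbitrarily large $\Delta$-regular ordered graphs with $\chi=2$ and ordered Ramsey number at least $n^{c\Delta}$. The question also appears in the survey~\cite[Problem~2]{survey}.
For ordered forests, Gishboliner and Li~\cite{gl} recently proved the bound $O(n^{1+\lceil\log\chi\rceil})$ and asked for the best exponent for each fixed $\chi\geq3$.

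For $q$ colors, Balko and Grinerov\'a~\cite{bg} proved $r_<(H^<;q)\leq n^{60d^{q-1}\lceil\log\chi\rceil^{q-1}}$ for $d\geq2$. For triangle-free graphs and all $d\geq 1$, they obtained
\begin{equation}\label{eq-bg}
r_<(H^<;q)\leq n^{21q^2d\lceil\log\chi\rceil^{q-1}}.
\end{equation}
Their lower bound~\cite{bgold} for fixed $d$ and $\chi$ is $n^{q/4-o(1)}$, and they posed the problem of improving it~\cite[Problem~1]{bg}.
If the interval chromatic number is not bounded, then much larger lower bounds are known. Li~\cite{li} showed that almost every ordered perfect matching on $n$ vertices has $q$-color ordered Ramsey number $n^{\Omega_q((\log n/\log\log n)^{q-1})}$.

\section{Our Results}

Our first result answers the question of Balko, Cibulka, Kr\'al, and Kyn\v{c}l in the affirmative.

\begin{thm}\label{thm-degree}
There is an absolute constant $c>0$ such that, for every $\Delta\geq1$ and every sufficiently large $n$ divisible by $2\Delta$, there is a $\Delta$-regular ordered graph $H^<$ on $n$ vertices with interval chromatic number two and
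\[r_<(H^<;2)\geq n^{c\Delta}.\]
\end{thm}

The graph $H$ is a disjoint union of copies of $K_{\Delta,\Delta}$.
Next, we give a lower bound for all interval chromatic numbers and all numbers of colors, which addresses the problem of Balko and Grinerov\'a.

\begin{thm}\label{thm-lower}
For every $q\geq2$, there is $c_q>0$ with the following property. Let $\Delta\geq1$ and $\chi\geq2$ be integers and let $\Lambda=\Delta+\log\chi$. For every sufficiently large $n$, there is a triangle-free ordered graph $H^<$ on $n$ vertices with maximum degree at most $\Delta$ and interval chromatic number at most $\chi$ such that
\[r_<(H^<;q)\geq n^{c_q\Lambda\left(1+\frac{\log\chi}{\log\Lambda}\right)^{q-2}}.\]
\end{thm}

By Theorem~\ref{thm-degree}, the linear dependence on $d$ in~\eqref{eq-cfls} and~\eqref{eq-bg} is optimal for all fixed $q$ and $\chi$.
For $\Delta=1$ and large $\chi$, the exponent in Theorem~\ref{thm-lower} has order $(\log\chi)^{q-1}/(\log\log\chi)^{q-2}$. Hence the power of $\log\chi$ in~\eqref{eq-bg} is optimal too, even when $\chi$ does not grow with $n$.
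For $q=2$, it follows that the exponent asked for by Gishboliner and Li is $\Theta(\log\chi)$.

Thus each of the two factors in the exponent of~\eqref{eq-cfls} is necessary. Nevertheless, their product is not the right answer for graphs of bounded degree.

\begin{thm}\label{thm-upper}
For all integers $\Delta\geq1$ and $\chi\geq2$ and every sufficiently large $n$, every ordered graph $H^<$ on $n$ vertices with maximum degree at most $\Delta$ and interval chromatic number at most $\chi$ satisfies
\[r_<(H^<;2)\leq n^{4\Delta+2\log\chi}.\]
\end{thm}

Theorems~\ref{thm-lower} and~\ref{thm-upper} together give our main conclusion.

\begin{cor}\label{cor-main}
For all integers $\Delta\geq1$ and $\chi\geq2$ and every $n\geq n_0(\Delta,\chi)$, the maximum of $r_<(H^<;2)$ over $n$-vertex ordered graphs with maximum degree at most $\Delta$ and interval chromatic number at most $\chi$ is
\[n^{\Theta(\Delta+\log\chi)},\]
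where the implied constants are absolute.
\end{cor}

This additivity fails for three colors. Let $\Delta=\lceil\log\chi\rceil^2$. By~\eqref{eq-bg}, the three-color exponent is $O(\Delta)$ for the pair of parameters $(\Delta,2)$ and also for the pair $(1,\chi)$. For the pair $(\Delta,\chi)$, it is $\Omega(\Delta^{3/2}/\log\Delta)$ by Theorem~\ref{thm-lower}.

Several earlier ideas enter the proofs.
Random rectangles at all pairs of scales were used by Fox~\cite{fox} to construct dense matrices that avoid a permutation. For Theorem~\ref{thm-degree}, we add such rectangles modulo $q$, and we select the pairs of scales by a divisibility rule.
The proof of Theorem~\ref{thm-lower} uses graphs with an edge between any two long intervals, as in~\cite{bckk,cfls}. It also follows Li~\cite{li} in deleting colors from lists one at a time, on increasing scales.
The proof of Theorem~\ref{thm-upper} uses the halving recursion from~\cite{cfls} and the greedy embedding of Graham, R\"odl, and Ruci\'nski~\cite{grr}. Its main new ingredient is a random embedding that couples the two ends of each edge while preserving the distribution of every vertex.

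\section{Open Problems}

For three or more colors, we do not know the joint dependence on $\Delta$ and $\chi$. A positive answer to the following question would match Theorem~\ref{thm-lower} up to a factor of $O_q((\log\Lambda)^{q-2})$ in the exponent.

\begin{problem}
Let $q\geq3$, $\Delta$, and $\chi$ be fixed and let $n$ be large. Is $r_<(H^<;q)\leq n^{O_q((\Delta+\log\chi)(\log\chi)^{q-2})}$ for all $n$-vertex ordered graphs $H^<$ with maximum degree $\Delta$ and interval chromatic number $\chi$?
\end{problem}

The proof of Theorem~\ref{thm-upper} needs all degrees to be bounded. For $d$-degenerate graphs, we only know that the two-color exponent lies between $\Omega(d+\log\chi)$ and $O(d\log\chi)$.

\begin{problem}
Does Corollary~\ref{cor-main} hold with degeneracy in place of maximum degree?
\end{problem}

\section{Proof of Theorem~\ref{thm-degree}}\label{sec-degree}

We prove a stronger statement, Theorem~\ref{thm-key}, which is used again in the next section. It gives a $q$-coloring in which every copy of our graph sees all $q$ colors, even if only a part of the graph is embedded and some vertices are identified.

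We fix integers $q\geq2$ and $K\geq1$ and a real number $\varepsilon\in(0,1)$, and we define the constants
\[
g=3q^2,\quad \ell=4g^3K+1,\quad A=3K,\quad M=A^{K+1},\quad L=KM,
\]
\[
\sigma=\frac{\varepsilon}{2KL^2},\qquad Z=\left\lceil\frac{4g\ell}{\sigma}\right\rceil.
\]
Let $b$ be a large integer, $B=b^M$, and $m=B^8$. Asymptotic notation refers to $b\to\infty$. We identify $[b]^L$ with $[B]^K$ in the order-preserving way.

Let $\mathcal F$ be the family of all $g\ell$-element subsets of $[m]$ that can be covered by $g$ arithmetic progressions with $Z$ terms each. Then $|\mathcal F|=O(m^{2g})$.
We define an ordered graph $J^<$ with a left side followed by a right side. Each side consists of $m$ consecutive intervals, called \emph{segments} and indexed by $[m]$.
For every $(F,F')\in\mathcal F^2$, the graph has a component $K_{g\ell,g\ell}$ with one vertex in each left segment from $F$ and one vertex in each right segment from $F'$. The order within a segment is arbitrary.
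Thus $J^<$ has $O(B^{32g})$ vertices and is regular of degree $g\ell\leq5g^4K$. Since $\mathcal F$ covers $[m]$, every left segment is joined by an edge to every right segment.

A \emph{placement} of a side of $J^<$ is a pair $(S,f)$, where $S\subseteq[m]$ has size at least $\varepsilon m$ and $f$ is a nondecreasing map from the union of the segments in $S$ to $[b]^L$. We also require that each string is the image of vertices from at most $B^2$ segments.

\begin{thm}\label{thm-key}
For every sufficiently large $b$, there is a map $\varphi\colon[b]^L\times[b]^L\to\Zq$ with the following property. For any placements $(S,f)$ of the left side and $(S',f')$ of the right side, and any $c\in\Zq$, there is an edge $uv$ of $J^<$ between a segment in $S$ and a segment in $S'$ with $\varphi(f(u),f'(v))=c$.
\end{thm}

We first show that every placement contains many configurations that branch twice within a short range of levels.
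For $s\in[K]$, the levels in $((s-1)M,sM]$ form \emph{stage} $s$.
For $s,s'\in[K]$, an \emph{$(s,s')$-frame} is a triple of integers $(s-1)M\leq i_0<i_1<i_2\leq sM$ such that $i_0$ and $i_2$ are consecutive multiples of $A^{s'+1}$, and $i_1$ is a multiple of $A^{s'}$.
A \emph{bush} with this frame is a set of $g\ell$ nodes of level $sM$, divided into $g$ numbered groups of size $\ell$, such that
\begin{itemize}
\item[(i)] all the nodes have the same prefix of length $i_0$, called the \emph{root},
\item[(ii)] two nodes have the same prefix of length $i_1$ if and only if they are in the same group,
\item[(iii)] the prefixes of length $i_2$ are pairwise distinct.
\end{itemize}
A placement $(S,f)$ \emph{contains} the bush if there is $F\in\mathcal F$ with $F\subseteq S$ such that $f$ maps each segment in $F$ into a single node of level $sM$, and these nodes form the bush.

\begin{lemma}\label{lem-bush}
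Let $b$ be sufficiently large. For every placement, there is $s\in[K]$ such that, for every $s'\in[K]$, the placement contains $B$ bushes with the same $(s,s')$-frame and distinct roots.
\end{lemma}

\begin{proof}
Let $(S,f)$ be the placement. Two elements of $S$ are in the same \emph{$i$-class} if the first vertices of their segments are mapped into the same node of level $i$.
The \emph{width} of a class is the size of the shortest interval in $[m]$ that contains it. As $f$ is nondecreasing, the widths of the $i$-classes sum to at most $m$. Let $w_i(a)$ be the width of the $i$-class of $a$.

We discard every $a\in S$ that has one of the following properties.
\begin{itemize}
\item For some $i$, we have $w_i(a)<w_{i-1}(a)/b^2$. Each $(i-1)$-class splits into at most $b$ classes, so there are at most $Lm/b$ such elements.
\item We have $w_L(a)>B^3$. Each $L$-class has at most $B^2$ elements, so there are at most $m/B$ such elements.
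\item For some $i$, the element $a$ is the last in its $i$-class and $w_i(a)>B$. There are at most $(L+1)m/B$ such elements.
\end{itemize}
At least $\varepsilon m/2$ elements remain. Let $a$ be one of them.
We have $w_0(a)>B^6$ and $w_L(a)\leq B^3$, and the width drops by a factor of at most $B^2$ in each stage.
It therefore lies in $(B^4,B^6]$ at the end of some stage, and in $(B,B^3]$ at the end of a later one. Hence some stage $s$ satisfies
\begin{equation}\label{eq-stage}
w_{(s-1)M}(a)\leq B^6,\qquad w_{sM}(a)>B,\qquad w_{(s-1)M}(a)\geq B^{1/K}w_{sM}(a).
\end{equation}
We fix $s$ that works for at least $\varepsilon m/(2K)$ remaining elements $a$. Such an element is not the last in its $sM$-class, so its whole segment is mapped into one node of level $sM$.

Now let $s'\in[K]$. We divide stage $s$ into long intervals of length $A^{s'+1}$, and each of them into $A$ short intervals of length $A^{s'}$.
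A short interval $(i,i']$ is \emph{steep} for $a$ if $w_i(a)\geq Zw_{i'}(a)$.
If every long interval contained at most one steep interval, then the width would drop during stage $s$ by a factor of at most $b^{2M/A}Z^M<B^{1/K}$, contrary to~\eqref{eq-stage}.
So some long interval contains two steep intervals. Its ends, together with the right end of the first steep interval, form an $(s,s')$-frame with
\begin{equation}\label{eq-steep}
w_{i_0}(a)\geq Zw_{i_1}(a)\qquad\text{and}\qquad w_{i_1}(a)\geq Zw_{i_2}(a).
\end{equation}
There are at most $L^2$ frames, so one frame works for a set $S^*$ of at least $\sigma m$ elements.

We call an $i_1$-class of width $w$ \emph{rich} if it contains at least $\sigma w/2$ elements of $S^*$.
For a rich class, \eqref{eq-steep} gives $w\geq Z$, so $p=\lceil w/Z\rceil\leq2w/Z$. Thus at least $\sigma Z/4\geq\ell$ of its elements from $S^*$ are congruent modulo $p$.
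They lie in a progression with $Z$ terms. They also lie in distinct $i_2$-classes, since their $i_2$-classes have width at most $p$ by~\eqref{eq-steep}.
Consequently, every $i_0$-class that contains $g$ rich classes gives a bush contained in the placement.

The rich classes have total width at least $\sigma m/2$. By~\eqref{eq-steep}, those that lie in $i_0$-classes with fewer than $g$ rich classes have total width at most $gm/Z\leq\sigma m/4$.
So the $i_0$-classes with at least $g$ rich classes have total width at least $\sigma m/4$. Each has width at most $B^6$ by~\eqref{eq-stage}, and hence there are at least $\sigma B^2/4\geq B$ of them.
\end{proof}

We now define the coloring. A pair $(i,j)\in[L]^2$ is \emph{admissible} if
\[A^{\lceil j/M\rceil}\text{ divides }i\qquad\text{and}\qquad A^{\lceil i/M\rceil}\text{ divides }j.\]
In other words, the later one level is, the fewer choices there are for the other.
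Let $\lambda=B^{-1/(2g^2)}$. For every admissible $(i,j)$ and all $\alpha\in[b]^i$ and $\beta\in[b]^j$, we choose an independent random \emph{label} $\xi(\alpha,\beta)\in\Zq$, which takes each nonzero value with probability $\lambda$. We set
\begin{equation}\label{eq-phi}
\varphi(x,y)=\sum_{(i,j)\text{ admissible}}\xi(x_{\leq i},y_{\leq j}).
\end{equation}

We also fix a matrix $P\in\Zq^{g\times g}$ such that, for all $u,v\in\Zq^g$, the numbers $P_{a,a'}+u_a+v_{a'}$ cover $\Zq$. It exists, since a random matrix fails with probability at most $q^{2g+1}(1-1/q)^{g^2}<1$.

Consider a left bush with an $(s,s')$-frame $(i_0,i_1,i_2)$ and a right bush with an $(s',s)$-frame $(j_0,j_1,j_2)$. Note that $(i_1,j_1)$ is admissible.
The \emph{local labels} of the two bushes are the labels $\xi(\alpha_{\leq i},\beta_{\leq j})$ with $\alpha$ in the left bush, $\beta$ in the right bush, $i_0<i\leq sM$, and $j_0<j\leq s'M$.
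The bushes \emph{match} if the $g^2$ local labels at $(i_1,j_1)$, indexed by pairs of groups, form the matrix $P$, and all other local labels are zero.

\begin{lemma}\label{lem-labels}
With probability $1-o(1)$, the labels have the following properties.
\begin{itemize}
\item[(i)] Given $B$ left bushes with a common $(s,s')$-frame and distinct roots, and $B$ right bushes with a common $(s',s)$-frame and distinct roots, some left bush matches some right bush.
\item[(ii)] For all $X,Y\subseteq[b]^L$ of size $g\ell$, fewer than $\ell^2$ nonzero labels join a prefix of a string in $X$ to a prefix of a string in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Two bushes have $O(1)$ local labels, so they match with probability at least $\lambda^{g^2}/2=B^{-1/2}/2$.
Since the roots are distinct, the $B^2$ pairs of bushes in (i) have disjoint sets of local labels. Hence no pair matches with probability at most $\exp(-B^{3/2}/2)$, and there are only $\exp(O(B\log B))$ choices of the bushes.

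There are at most $B^{2g\ell K}$ choices of $X$ and $Y$, and each involves $O(1)$ labels. So (ii) fails with probability $O(B^{2g\ell K}\lambda^{\ell^2})$, which is $o(1)$ because $\ell>4g^3K$.
\end{proof}

It remains to show that few nonzero labels cannot cancel the effect of the matrix $P$. This is where we use the divisibility rule.

\begin{proof}[Proof of Theorem~\ref{thm-key}]
We fix labels as in Lemma~\ref{lem-labels}. Given the two placements, Lemma~\ref{lem-bush} provides a stage $s$ for the left one and a stage $s'$ for the right one.
By the same lemma and Lemma~\ref{lem-labels}(i), the placements contain matching bushes with an $(s,s')$-frame $(i_0,i_1,i_2)$ and an $(s',s)$-frame $(j_0,j_1,j_2)$.
Let $F,F'\in\mathcal F$ be the corresponding sets of segments. Let $X$ and $Y$ be the images of the two sides of the component of $J^<$ indexed by $(F,F')$. They have one string in each node of the respective bush.

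For $x\in X$ in group $a$ and $y\in Y$ in group $a'$, we split the sum~\eqref{eq-phi} into four parts.
The terms with $i\leq i_0$ depend only on $y$. The terms with $i>i_0$ and $j\leq j_0$ depend only on $x$. The local labels sum to $P_{a,a'}$. Thus
\[\varphi(x,y)=u(x)+v(y)+P_{a,a'}+E(x,y),\]
where $E(x,y)$ collects the terms with $i>i_0$ and $j>j_0$ for which $i>sM$ or $j>s'M$.

Consider a term of $E(x,y)$. If $j>s'M$, then $j>j_2$. Moreover, $A^{s'+1}$ divides $i$ by admissibility, so $i\geq i_2$. The case $i>sM$ is symmetric.
In both cases, the prefixes $x_{\leq i}$ and $y_{\leq j}$ determine $x\in X$ and $y\in Y$. Each label therefore occurs in at most one of the sums $E(x,y)$. By Lemma~\ref{lem-labels}(ii), fewer than $\ell^2$ pairs have $E(x,y)\neq0$.

We partition each of $X$ and $Y$ into $\ell$ sets with one string from every group. This partitions $X\times Y$ into $\ell^2$ rectangles, and $E$ vanishes on one of them. On this rectangle, $\varphi$ takes every value by the choice of $P$.
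\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-degree}]
Let $q=2$ and $\varepsilon=1/2$. For $\Delta<5g^4$, the trivial bound $r_<(H^<;2)\geq n$ suffices. Otherwise, let $K=\lfloor\Delta/(5g^4)\rfloor$.
We color each pair $x<y$ in $[b]^L$ with $\varphi(x,y)$. A copy of $J^<$ gives two placements with $S=S'=[m]$, so it is not monochromatic. Hence $r_<(J^<;2)>B^K$.

Given a large $n$ divisible by $2\Delta$, we take the least $b$ with $B\geq n^{1/(33g)}$. Then $J^<$ has $o(n)$ vertices.
We enlarge each component to $K_{\Delta,\Delta}$ and add further copies of $K_{\Delta,\Delta}$ between the two sides until there are $n$ vertices. The resulting ordered graph has ordered Ramsey number at least $n^{K/(33g)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}

Here we construct a coloring in which each pair of strings starts with the list of all colors. It loses colors as we read the two strings beyond their first difference.
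A monochromatic copy will force many nodes between which the lists have shrunk as fast as the rules allow. Deletions are rare, and we show that so many such nodes cannot exist.

We fix integers $q,\chi\geq2$ and $1=h_1<h_2<\dots<h_q$, and we set $t=h_q-1$ and $\varepsilon=1/(10t^3\chi^2)$. For $h\in[t]$, let $\kappa(h)$ be the index $k\in[q-1]$ with $h_k\leq h<h_{k+1}$. The construction has two versions.
\begin{itemize}
\item In \emph{version 1}, $B$ is a large integer and $m=B^8$. The ordered graph $J^<$ is a matching with $m$ segments on each side and one edge between every left segment and every right segment.
\item In \emph{version 2}, we set $K=h_2-1$ and take $B$, $m$, $J^<$, and $\varphi$ from Section~\ref{sec-degree}, identifying $\Zq$ with $[q]$.
\end{itemize}
The ordered graph $H^<$ has $\chi$ consecutive \emph{parts}, each formed by $m$ consecutive segments. It is a vertex-disjoint union of copies of $J^<$, one for every two parts. The $a$th segments of the left and the right side of this copy lie in the $a$th segments of the earlier and the later part, respectively. In both versions, $H^<$ is triangle-free and has $O(B^{32g})$ vertices, where $g=3q^2$.

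\begin{thm}\label{thm-lists}
Consider version $k_0\in\{1,2\}$ with $B$ sufficiently large. If
\begin{equation}\label{eq-chi}
\chi>t\prod_{k=k_0}^{q-1}(16h_k^3)^{h_{k+1}/h_k},
\end{equation}
then $r_<(H^<;q)>B^t$.
\end{thm}

For all $r,h\in[t]$ and all $\alpha<\beta$ in $[B]^h$, we choose an independent random label $\zeta_{r,h}(\alpha,\beta)\in\{0\}\cup[q]$, which equals each color with probability $1/B$.
Let $x<y$ be strings in $[B]^t$ that first differ at position $r$. We write $x^{(h)}=(x_r,\dots,x_{r+h-1})$, where $x_j=1$ for $j>t$, and similarly for $y$.
Starting with the list $[q]$, we perform steps $h=1,\dots,t$.
In step $h$, if fewer than $\kappa(h)$ colors have been deleted and the label $\zeta_{r,h}(x^{(h)},y^{(h)})$ is on the list, then we delete it.
In version 2, we replace steps $1,\dots,K$ with the single deletion of $\varphi(x^{(K)},y^{(K)})$.
At most $q-1$ colors are deleted in total, and the edge $xy$ receives the least remaining color.

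Two nodes $\alpha<\beta$ of level $i$ that first differ at position $r$ have \emph{depth} $h=i-r+1$.
The pair is \emph{shallow} if we are in version 2 and $h\leq K$.
Otherwise, steps $1,\dots,h$ are the same for all edges between $\alpha$ and $\beta$. We then call the pair \emph{open} if fewer than $\kappa(h)$ colors are deleted before step $h$, and \emph{closed} if not. We record two consequences of the rules.
\begin{itemize}
\item[(a)] If an open pair of depth $h$ has the label $c\in[q]$ in step $h$, then no edge between the two nodes has color $c$.
\item[(b)] A closed pair of depth $h$ has a nonzero label in some step $j$ with $h_{\kappa(h)}\leq j<h$.
\end{itemize}

\begin{lemma}\label{lem-zeta}
With probability $1-o(1)$, the labels have the following properties.
\begin{itemize}
\item[(i)] Let $X<Y$ be sets of $B^2$ nodes each, all of the same level, with at least $\varepsilon B^4$ open pairs in $X\times Y$. Then, for every color $c$, some pair in $X\times Y$ spans no edge of color $c$ between its two nodes.
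\item[(ii)] For all $r,h\in[t]$, the pairs with a nonzero label $\zeta_{r,h}$ form a $2h$-degenerate graph on every set of at most $\chi$ strings in $[B]^h$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $i$ be the level and expose the labels $\zeta_{r,h}$ with $r+h-1<i$. They determine the open pairs.
If a pair in $X\times Y$ first differs at position $r$, then its common prefix is also a prefix of $\max X$. Hence distinct pairs in $X\times Y$ use distinct labels $\zeta_{r,h}$ with $r+h-1=i$.
By (a), the property fails for given $X$, $Y$, and $c$ with probability at most $\exp(-\varepsilon B^3)$. There are $\exp(O(B^2\log B))$ choices.

For (ii), let $v\leq\chi$. The probability that some $v$ strings span more than $hv$ nonzero labels is $O(B^{hv}B^{-hv-1})=o(1)$.
\end{proof}

We fix labels with these properties. The next lemma extracts pairwise closed nodes from a monochromatic copy.

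\begin{lemma}\label{lem-many}
If there is a monochromatic copy of $H^<$, then there is a set $W$ of pairwise closed nodes of the same level with $\chi/t\leq|W|\leq\chi$.
\end{lemma}

\begin{proof}
Let $c$ be the color of the copy, and consider one part. As before, two segments are in the same $i$-class if their first vertices lie in the same node of level $i$.
For $a\in[m]$, let $i(a)\in[t]$ be the first level at which the class of $a$ has at most $B^2$ elements.
On each level, at most $B\cdot m/B^2$ classes arise in this way. We discard the last element of each of them, so that every remaining segment $a$ lies in a single node of level $i(a)$.
We keep the segments with the most frequent value $i$ of $i(a)$, and we also discard those in the last of their nodes.
This leaves a set $S\subseteq[m]$ with $|S|\geq m/(2t)$. Each segment in $S$ lies in a node of level $i$, and each such node contains at most $B^2$ segments from $S$.

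At least $\chi/t$ parts have the same $i$. Consider two of them, with the set $S$ in the earlier part and $S'$ in the later one. Since we discarded the last node, all nodes of $S$ precede all nodes of $S'$. We call a pair in $S\times S'$ open, closed, or shallow according to its nodes.

Suppose that at least $2\varepsilon|S||S'|$ pairs are open. We sample $B^2$ independent random elements from each of $S$ and $S'$. With probability $1-O(B^{-2})$, their nodes are distinct. So some sample gives sets $X<Y$ as in Lemma~\ref{lem-zeta}(i). This is impossible, because every segment in $S$ is joined to every segment in $S'$ by an edge of color $c$.

Suppose next that, for some $r$, at least $2\varepsilon m^2$ shallow pairs first differ at position $r$.
As in the proof of Lemma~\ref{lem-zeta}, they all lie in the same node $\nu$ of level $r-1$.
Let $z$ be the largest $r$th letter among the segments of $S$ in $\nu$. A pair from $S\times S'$ in $\nu$ first differs at position $r$ exactly if its first member has $r$th letter less than $z$ or its second member has $r$th letter greater than $z$.
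So these pairs form a union of two product sets. One of them, say $S_1\times S_1'$, has $|S_1|,|S_1'|\geq\varepsilon m$.
The map $x\mapsto(x_r,\dots,x_{r+K-1})$ is nondecreasing on $\nu$. As $r+K-1\geq i$, it gives placements of the two sides of the relevant copy of $J^<$, with the sets $S_1$ and $S_1'$.
By Theorem~\ref{thm-key}, the color $c$ was deleted from the list of one of the edges of this copy, a contradiction.

The fraction of pairs in $S\times S'$ that are not closed is therefore at most $2\varepsilon+8t^3\varepsilon\leq\chi^{-2}$. We choose a random element of the set $S$ in each part with level $i$. With positive probability, the nodes of these elements are pairwise closed.
\end{proof}

We now bound the number of pairwise closed nodes whose depths lie in one range.

\begin{lemma}\label{lem-few}
Let $k_0\leq k\leq q-1$. Let $W$ be a set of at most $\chi$ pairwise closed nodes of level $i$ with all depths in $[h_k,h_{k+1})$. Then $|W|\leq(16h_k^3)^{h_{k+1}/h_k}$.
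\end{lemma}

\begin{proof}
Let $h=h_k$ and $R=(16h^3)^{1/h}$. For a node $\nu$ of level $|\nu|\leq i$, let $W_\nu$ be the set of elements of $W$ with prefix $\nu$. We choose $\nu$ that maximizes $|W_\nu|R^{|\nu|}$.
All of $W$ lies in one node of level $\max\{0,i-h_{k+1}\}$. So if $|W_\nu|\leq1$, then $|W|\leq R^{h_{k+1}}$, as required.

Suppose that $|W_\nu|\geq2$. Then $|\nu|+h\leq i$. Let $x$ and $y$ be independent uniform elements of $W_\nu$. By the choice of $\nu$, a given node of level at least $|\nu|+j$ is a prefix of $x$ with probability at most $R^{-j}$.
In particular, $x$ and $y$ agree on the first $|\nu|+h$ positions with probability at most $R^{-h}$.
Otherwise, they first differ at one of $h$ positions $r>|\nu|$, and by (b) they have a nonzero label in some step $j\geq h$ with $r+j-1<i$.

Fix $r$ and $j$. Consider the prefixes of length $r+j-1$ of the elements of $W_\nu$, and join two of them if they first differ at position $r$ and have a nonzero label in step $j$.
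This graph is $2j$-degenerate, by Lemma~\ref{lem-zeta}(ii) applied within each node of level $r-1$. So the prefixes of $x$ and $y$ are adjacent with probability at most $4jR^{-j}$. With $\theta=R^{-h}\leq1/16$, we obtain
\[
1\leq\theta+4h\sum_{j\geq h}jR^{-j}\leq\theta+4h^3\sum_{p\geq1}(p+1)\theta^p\leq13h^3\theta=\frac{13}{16},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lists}]
Suppose that there is a monochromatic copy of $H^<$, and take $W$ from Lemma~\ref{lem-many}.
Being equal or having depth less than $h_k$ is an equivalence relation $\sim_k$ on $W$. The classes of $\sim_{k_0}$ are singletons, and $\sim_q$ has only one class.
By Lemma~\ref{lem-few} applied to a set of representatives, each class of $\sim_{k+1}$ contains at most $(16h_k^3)^{h_{k+1}/h_k}$ classes of $\sim_k$. Since $|W|\geq\chi/t$, this contradicts~\eqref{eq-chi}.
\end{proof}

It remains to choose the parameters.

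\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $\rho=\log\chi/\log\Lambda$ and $C=5g^4$.
If $\rho\leq C$, then $\Lambda\leq\Delta+C\log\Lambda$, so $\Lambda=O_q(\Delta)$. The result then follows from Theorem~\ref{thm-degree} after adding isolated vertices.

Assume that $\rho>C$. Then $\log\chi>C$ and $s=\lfloor\rho/(10q^2)\rfloor\geq2$.
If $\Delta\leq\log\chi$, we use version 1 with $h_2=\lfloor(\log\chi)/8\rfloor$. Otherwise, we use version 2 with $h_2=\lfloor\Delta/C\rfloor+1$.
In both cases, $H^<$ has maximum degree at most $\Delta$, and we have $2\leq h_2\leq\Lambda$ and $h_2=\Omega_q(\Lambda)$.
For $2\leq k\leq q$, let $h_k=h_2s^{k-2}\leq\Lambda^{k-1}$. Then
\[
\log t+\sum_{k=2}^{q-1}s\log(16h_k^3)\leq4q^2s\log\Lambda\leq\tfrac25\log\chi.
\]
In version 1, the factor with $k=1$ in~\eqref{eq-chi} is $16^{h_2}\leq\chi^{1/2}$. Thus~\eqref{eq-chi} holds in both versions.

Given a large $n$, we take the least allowed $B\geq n^{1/(33g)}$ and add isolated vertices to $H^<$ until it has $n$ vertices. Theorem~\ref{thm-lists} gives $r_<(H^<;q)\geq n^{t/(33g)}$, where $t\geq h_q/2=\Omega_q(\Lambda(1+\rho)^{q-2})$.
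\end{proof}

\section{Proof of Theorem~\ref{thm-upper}}

The proof of~\eqref{eq-cfls} loses a factor $n^{O(\Delta)}$ in each of $\log\chi$ rounds. We pay this factor only once. We divide the vertices into blocks of size $n^{O(\Delta)}$, each with $O(\Delta)$ internal scales.
Each round then costs a factor $n^{1+o(1)}$ in the number of blocks and only $n^{o(1)}$ inside the blocks. In return, it produces a blue structure on at least half of the scales. After $2\log\chi$ rounds, one scale has been used often enough to give a blue copy.

We fix $\Delta$ and $\chi$, and we set
\[T=4\Delta-2,\qquad D=\lceil2\log\chi\rceil,\qquad\varepsilon=\frac1{2(T+D)},\qquad B=\lceil n^{1+\varepsilon}\rceil.\]
For large $n$, we have $B^{D+T}\leq n^{D+T+1}\leq n^{4\Delta+2\log\chi}$.
Suppose that the theorem fails for infinitely many $n$. For each of them, we fix an ordered graph $H^<$ on $[n]$ as in the statement and a red-blue coloring of the complete graph on $[B]^{D+T}$ with no monochromatic copy of $H^<$.
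All objects below depend on $n$, which tends to infinity along this sequence. We call a fraction \emph{substantial} if it is at least $n^{-o(1)}$.

For $0\leq k\leq T$, a \emph{$k$-cell} is a node of level $D+k$. The $0$-cells are called \emph{blocks}, and the $T$-cells are single vertices.
Let $\eta\in(0,1)$ be a small constant that depends only on $\Delta$; it is chosen in the proof of Lemma~\ref{lem-red}. We define $\delta_0>\dots>\delta_T$ and $\tau_1,\dots,\tau_T$ by
\[\delta_T=n^{-\varepsilon},\qquad\tau_k=\delta_{k-1}^5,\qquad\delta_k=\tau_k^{\chi^2+1}.\]
Each of these numbers is a fixed negative power of $n$, so it is eventually smaller than any substantial fraction.

Let $k\in[T]$. A \emph{$k$-piece} is a rectangle $X\times Y$ of blue density at most $\eta$, where $X<Y$ lie in different blocks and each of them is a subset of a $k$-cell that occupies at least a $\delta_k$ fraction of this cell. A rectangle is \emph{$k$-free} if it contains no $k$-piece.

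We define an auxiliary graph $\Gamma_k$ as follows. For all $(k-1)$-cells $\alpha<\beta$ in different blocks, we select $k$-free rectangles in $\alpha\times\beta$ one by one, for as long as we can cover at least $\tau_k|\alpha||\beta|$ new pairs with the next one. The edges of $\Gamma_k$ are the covered pairs. Then
\begin{itemize}
\item[(G1)] the edges of $\Gamma_k$ in $\alpha\times\beta$ form a union of at most $1/\tau_k$ rectangles that are $k$-free,
\item[(G2)] every $k$-free rectangle in $\alpha\times\beta$ has at most $\tau_k|\alpha||\beta|$ pairs outside $\Gamma_k$.
\end{itemize}

We first show that many cliques in one of these graphs would give a blue copy of $H^<$.

\begin{lemma}\label{lem-blue}
There are no $k\in[T]$ and blocks $\beta_1<\dots<\beta_\chi$ such that a substantial fraction of the tuples in $\beta_1\times\dots\times\beta_\chi$ are cliques of $\Gamma_k$.
\end{lemma}

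\begin{proof}
Otherwise, by averaging, the same holds for some $(k-1)$-cells $\alpha_i\subseteq\beta_i$.
For every $i<j$, choose one of the rectangles in $\alpha_i\times\alpha_j$ from (G1). The tuples whose pairs all lie in the chosen rectangles form a product set, and these product sets cover all the cliques. There are at most $\tau_k^{-\binom\chi2}$ choices.
So, with $\rho=\tau_k^{\chi^2}$, there are sets $Z_i\subseteq\alpha_i$ with $|Z_i|\geq2\rho|\alpha_i|$ such that $Z_i\times Z_j$ is $k$-free for all $i<j$.

The set $Z_i$ occupies at least a $\rho$ fraction of at least $\rho B\geq n$ of the $k$-cells in $\alpha_i$.
We partition $H^<$ into $\chi$ independent intervals, possibly empty, and assign distinct such cells, in order, to the vertices of the $i$th interval. The initial candidate set $C_v$ of such a vertex $v$ is the intersection of its cell with $Z_i$.

We embed the vertices one by one. We map $v$ to a vertex of $C_v$ that has at least $\eta|C_w|$ blue neighbors in $C_w$ for every neighbor $w$ of $v$ that is not yet embedded. We then replace each such $C_w$ with this blue neighborhood.
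Every candidate set always occupies at least an $\eta^\Delta\rho$ fraction of its cell, and $\eta^\Delta\rho>\Delta\delta_k$.
For each $w$, the unsuitable vertices of $C_v$ occupy less than a $\delta_k$ fraction of their cell, as otherwise they would form a $k$-piece with $C_w$. So a suitable vertex always exists, and we obtain a blue copy of $H^<$.
\end{proof}

The next lemma is the main step. It uses the absence of a red copy to find pairs that lie in many of the graphs $\Gamma_k$ at once. The density that it gives is a constant, independent of the numbers $\delta_k$.

\begin{lemma}\label{lem-red}
Let $n$ be sufficiently large. Let $S_1<\dots<S_n$ be nonempty sets such that no block meets two of them, and each occupies at least a $\delta_0$ fraction of every block that it meets. Then there are $u<v$ and $Q\subseteq[T]$ with $|Q|=2\Delta$ such that $\bigcap_{k\in Q}\Gamma_k$ has density at least $2^{-T}\eta^{T+1}$ between $S_u$ and $S_v$.
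\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of pairs that lie in at least $2\Delta$ of the graphs $\Gamma_k$. If the lemma fails, then $\Gamma$ has density at most $\eta^{T+1}$ between any two of the sets. We construct a red copy of $H^<$ by a random process.

\medskip\noindent\emph{The process.}
Every vertex $v$ of $H^<$ carries a probability measure $\mu_v$, which is initially uniform on $S_v$.
To \emph{refine $v$ to level $k$} means to choose a $k$-cell $\alpha_v$ with probability $\mu_v(\alpha_v)$ and to condition $\mu_v$ on it.
We first refine all vertices to level $0$. Then we perform stages $k=1,\dots,T$. At the start of stage $k$, every $\mu_v$ is supported on a $(k-1)$-cell $\alpha_v$.

We fix a partition of the edges of $H$ into $2\Delta-1$ matchings. In stage $k$, we go through the edges one at a time, matching by matching.
An edge $uv$ with $u<v$ has a \emph{trial} if it is not yet settled and both $\alpha_u$ and $\alpha_v$ are still $(k-1)$-cells.
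In a trial, we choose weights $a_i\geq0$ on the $k$-pieces $X_i\times Y_i$ that maximize $\sum_ia_i$ subject to the pointwise inequalities
\[\sum_ia_iU_{X_i}\leq\mu_u\qquad\text{and}\qquad\sum_ia_iU_{Y_i}\leq\mu_v.\]
Here $U_X$ is the uniform probability measure on $X$, and ties are broken by a fixed rule. Let $\theta=1-\sum_ia_i$.
\begin{itemize}
\item With probability $a_i$, we replace $(\mu_u,\mu_v)$ with $(U_{X_i},U_{Y_i})$, and we replace $\alpha_u$ and $\alpha_v$ with the $k$-cells that contain $X_i$ and $Y_i$. The edge is then \emph{settled}.
\item With probability $\theta$, the trial \emph{fails}. We keep the cells, and we replace the measures with $(\mu_u-\sum_ia_iU_{X_i})/\theta$ and $(\mu_v-\sum_ia_iU_{Y_i})/\theta$. By maximality, the product of their supports is $k$-free.
\end{itemize}
At the end of the stage, we refine to level $k$, one at a time, all vertices that still have a $(k-1)$-cell.
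After stage $T$, each $\mu_v$ is concentrated on a single vertex $x_v\in S_v$. Note that every operation preserves the conditional expectation of every $\mu_v$, given the past.

\medskip\noindent\emph{The measures remain spread.}
Let $\|\mu_v\|=|\alpha_v|\max_x\mu_v(x)$. At the start of stage $1$, we have $\|\mu_v\|\leq1/\delta_0$.
A later refinement does not increase the expectation of $\|\mu_v\|$. A failed trial has probability $\theta$ and multiplies $\|\mu_v\|$ by at most $1/\theta$. A successful trial in stage $j$ leaves $\|\mu_v\|\leq1/\delta_j$, and $\mu_v$ does not change again in that stage.
Hence, at every fixed moment of stage $k$,
\[\mathbb E\bigl[\|\mu_v\|\cdot\mathbf 1_{\alpha_v\text{ is a $(k-1)$-cell}}\bigr]\leq\sum_{j<k}\frac1{\delta_j}\leq\frac T{\delta_{k-1}}.\]
Markov's inequality gives
\begin{equation}\label{eq-spread}
\Pr\bigl(\alpha_v\text{ is a $(k-1)$-cell and }\|\mu_v\|>\delta_{k-1}^{-2}\bigr)\leq T\delta_0.
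\end{equation}

\medskip\noindent\emph{Each edge is likely to be red.}
Fix an edge $uv$ with $u<v$, and let $\pi=\mu_u\times\mu_v$ be the current product measure.
An operation other than a trial of $uv$ changes at most one of the two factors, so it preserves the conditional expectation of $\pi$.
In particular, once $uv$ is settled, the conditional probability that $x_ux_v$ is blue is at most $\eta$.
The probability that some trial of $uv$ has $\theta<\eta$ and fails is at most $T\eta$.
It remains to bound the probability of the event $\mathcal E$ that all trials of $uv$ have $\theta\geq\eta$ and fail.

A failed trial of $uv$ has probability $\theta$ and multiplies $\pi$ by at most $\theta^{-2}$ at each point. If $\theta\geq\eta$, it thus contributes at most $\pi/\eta$ to the expectation of the new product measure. There is at most one trial of $uv$ in each stage. So, for every set $Y$ of pairs and at every fixed moment,
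\begin{equation}\label{eq-dominate}
\Pr\bigl(\mathcal E\text{ and }(x_u,x_v)\in Y\bigm|\text{the past}\bigr)\leq\eta^{-T}\pi(Y).
\end{equation}
At the very beginning, this gives $\Pr(\mathcal E\text{ and }x_ux_v\in\Gamma)\leq\eta$.

An unsettled edge misses its trial in a stage only if an adjacent edge is settled in that stage. Each edge is settled at most once, so on $\mathcal E$ the edge $uv$ has trials in at least $T-(2\Delta-2)=2\Delta$ stages.
If also $x_ux_v\notin\Gamma$, then $x_ux_v\notin\Gamma_k$ for one of these stages $k$.
Just after a failed trial of $uv$ in stage $k$, the measure $\pi$ is supported on a $k$-free rectangle in $\alpha_u\times\alpha_v$. By (G2), the pairs outside $\Gamma_k$ have measure at most $\tau_k\|\mu_u\|\|\mu_v\|$. This is at most $\delta_{k-1}\leq\delta_0$ unless the event in~\eqref{eq-spread} occurs for $u$ or $v$.
We apply~\eqref{eq-dominate} at this moment and sum over $k$ to get
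\[\Pr(\mathcal E\text{ and }x_ux_v\notin\Gamma)\leq T(2T+\eta^{-T})\delta_0\leq\eta\]
for large $n$. Altogether, $x_ux_v$ is blue with probability at most $(T+3)\eta$.

\medskip\noindent\emph{All edges can be red.}
We let each possible operation use its own independent random variable, attached to its vertex or edge.
The process consists of $2\Delta T+1$ rounds of vertex-disjoint operations, and each operation depends only on the history of its own vertices.
So $x_v$ is determined by the variables within distance $2\Delta T+1$ of $v$ in $H$.
The event that $x_ux_v$ is blue is therefore mutually independent of all but $d$ of the other such events, where $d$ depends only on $\Delta$.
We choose $\eta$ so that $e(T+3)\eta(d+1)\leq1$. By Lemma~\ref{lem-lll}, with positive probability the vertices $x_1<\dots<x_n$ form a red copy of $H^<$, a contradiction.
\end{proof}

We now iterate Lemma~\ref{lem-red}. A \emph{pattern of height $j$} is a complete binary tree with leaves $1,\dots,2^j$ from left to right, in which every inner vertex is labeled with a $2\Delta$-element subset of $[T]$.
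A tuple $(x_1,\dots,x_{2^j})$ \emph{realizes} the pattern if, for all $a<a'$, we have $x_ax_{a'}\in\Gamma_k$ for every $k$ in the label of the lowest common ancestor of $a$ and $a'$.

\begin{lemma}\label{lem-pattern}
Let $0\leq j\leq D$. Let $S$ be a subset of a union of $M\geq B^j$ blocks that occupies a substantial fraction of this union. Then there are a pattern of height $j$ and blocks $\beta_1<\dots<\beta_{2^j}$ such that a substantial fraction of the tuples in $\beta_1\times\dots\times\beta_{2^j}$ have all entries in $S$ and realize the pattern.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ follows by averaging. Let $j\geq1$ and $h=2^{j-1}$.

We apply Lemma~\ref{lem-drc} in the following form. If $n\leq|U|\leq B^{D+T}$ and the density is substantial, then $U$ has a subset of substantial relative size in which the common neighbors of any $h$ vertices form a substantial fraction of $V$. To see this, let $t$ tend to infinity so slowly that $\gamma^t$ remains substantial.

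Let $S$ occupy a $\sigma$ fraction of the $M$ blocks. In at least $\sigma M/2$ of them, it occupies a fraction of at least $\sigma/2\geq\delta_0$. Since $\sigma B/2\geq n$, we can form $n$ consecutive groups of $B^{j-1}$ such blocks. Let $S_1<\dots<S_n$ be the intersections of $S$ with these groups. Each has size at least $\delta_0B^T\geq n$.
Lemma~\ref{lem-red} gives $u<v$ and a set $Q$ such that the graph $G=\bigcap_{k\in Q}\Gamma_k$ has constant density between $S_u$ and $S_v$.

By Lemma~\ref{lem-drc}, there is $U'\subseteq S_u$ of substantial relative size in which the common $G$-neighbors of any $h$ vertices form a substantial fraction of $S_v$.
By induction, there is a family $\mathcal X$ of $h$-tuples from $U'$ that realize one pattern of height $j-1$ and form a substantial fraction of a product of $h$ blocks.

We join a vertex of $S_v$ to a tuple in $\mathcal X$ if it is adjacent in $G$ to all entries of the tuple. This bipartite graph has substantial density.
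By Lemma~\ref{lem-drc} again, there is $V'\subseteq S_v$ of substantial relative size in which any $h$ vertices are all joined to a common substantial fraction of $\mathcal X$.
By induction, there is a family $\mathcal Y$ of $h$-tuples from $V'$ that realize one pattern of height $j-1$ and form a substantial fraction of a product of $h$ later blocks.

Every tuple in $\mathcal Y$ is completely joined in $G$ to a substantial fraction of the tuples in $\mathcal X$. The concatenated tuples realize the pattern obtained by attaching the two patterns to a new root with label $Q$.
\end{proof}

Finally, we find one scale that is shared by a large part of the pattern.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
For a pattern and $k\in[T]$, let $\omega_k$ be the largest size of a set of leaves such that the lowest common ancestor of any two of them has $k$ in its label.
We claim that $\prod_{k=1}^T\omega_k\geq2^{2\Delta j}$ for every pattern of height $j$. This is clear for $j=0$.
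For $j\geq1$, let $\omega_k'$ and $\omega_k''$ be the values for the two subtrees of the root. We always have $\omega_k\geq\max\{\omega_k',\omega_k''\}\geq\sqrt{\omega_k'\omega_k''}$. For each of the $2\Delta$ elements $k$ of the label of the root, we have $\omega_k=\omega_k'+\omega_k''\geq2\sqrt{\omega_k'\omega_k''}$. The claim follows by induction.

We apply Lemma~\ref{lem-pattern} with $j=D$ to the whole vertex set, which consists of $B^D$ blocks. By the claim, the resulting pattern has
\[\omega_k\geq2^{2\Delta D/T}\geq2^{D/2}\geq\chi\]
for some $k\in[T]$. We keep the $\chi$ blocks that correspond to $\chi$ such leaves. A substantial fraction of the tuples in their product are cliques of $\Gamma_k$, which contradicts Lemma~\ref{lem-blue}.
\end{proof}

\end{document}
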